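# A short proof of the Weihrauch classification of the open and clopen Ramsey theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcone and Valenti classified eight problems arising from the open and clopen Ramsey theorems. Their headline result is that finding a homogeneous set that lands in an open set is strictly harder than the previously studied problems at the level of $\mathrm{ATR}_0$. We derive this from one short coding, which shows that the problem is complete among all problems with a $\Sigma^1_2$ solution relation. We also give short proofs of the rest of their classification diagram, and we answer their three open questions.

## 1. Introduction

### The problems

We identify a subset of $\mathbb N$ with its increasing enumeration. The letters $H,X,Y$ denote infinite sets, and $[H]^\omega$ is the family of infinite subsets of $H$.

Let $P\subseteq[\mathbb N]^\omega$. A set $H$ *lands in* $P$ if $[H]^\omega\subseteq P$, and *avoids* $P$ if $[H]^\omega\cap P=\emptyset$. In either case $H$ is *homogeneous*. The open Ramsey theorem [NW, GP] says that, for open $P$, every infinite set has a homogeneous subset.

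Marcone and Valenti [MV] study the following problems. We shorten their $\mathsf{FindHS}_{\boldsymbol\Sigma^0_1}$ to $\mathsf F_\Sigma$, their $\boldsymbol\Sigma^0_1\text{-}\mathsf{RT}$ to $\mathsf{RT}_\Sigma$, and so on.

| Problem | Instance | Solution |
|---|---|---|
| $\mathsf{RT}_\Sigma$ ($\mathsf{RT}_\Delta$) | an open (clopen) $P$ | a homogeneous set |
| $\mathsf F_\Sigma$ ($\mathsf F_\Delta$) | an open (clopen) $P$ in which some set lands | a set landing in $P$ |
| $\mathsf F_\Pi$ | an open $P$ that some set avoids | a set avoiding $P$ |
| $\mathsf{wF}_\Sigma$ ($\mathsf{wF}_\Delta$) | an open (clopen) $P$ that no set avoids | a set landing in $P$ |
| $\mathsf{wF}_\Pi$ | an open $P$ in which no set lands | a set avoiding $P$ |

The benchmark problems take a tree $T\subseteq\mathbb N^{<\mathbb N}$ as input. We write $[T]$ for its set of paths.

- $\mathsf C$ finds a path of an ill-founded tree. $\mathsf{UC}$ is its restriction to trees with exactly one path.
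- $\mathsf{TC}$ accepts any tree and returns an element of $\mathbb N^{\mathbb N}$, which must be a path if there is one. $\mathsf{sTC}$ also reports whether there is one.
- $\mathsf K=\mathsf C_{2^{\mathbb N}}$ and $\mathsf{sTK}=\mathsf{sTC}_{2^{\mathbb N}}$ are the versions of $\mathsf C$ and $\mathsf{sTC}$ for binary trees.

We write $\le$, $\le_s$ and $\le^a$ for Weihrauch, strong Weihrauch and arithmetic Weihrauch reducibility. The compositional product is $f*g$. Finite and countable parallelization are $f^*$ and $\widehat f$.

**Main Theorem** (Marcone–Valenti).

**(A)** $\mathsf{TC}^*<\mathsf F_\Sigma$. Moreover $\mathsf{sTC}^*\le\mathsf F_\Sigma$ and $\mathsf C*\mathsf{RT}_\Sigma\le\mathsf F_\Sigma$.

**(B)** $\mathsf{UC}\equiv\mathsf{wF}_\Delta\equiv\mathsf{wF}_\Sigma\equiv\mathsf{RT}_\Delta$.

**(C)** $\mathsf C\equiv_s\mathsf F_\Delta\equiv_s\mathsf F_\Pi$, and $\mathsf C\equiv\mathsf K*\mathsf{wF}_\Pi$.

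**(D)** We have
$$\mathsf{UC}<\mathsf{wF}_\Pi\le\mathsf C<\mathsf{TC}<\mathsf K*\mathsf{RT}_\Sigma,\qquad \mathsf{sTC}<\mathsf{sTK}*\mathsf{RT}_\Sigma,$$
$$\mathsf{wF}_\Pi<\mathsf{RT}_\Sigma\le\mathsf K*\mathsf{RT}_\Sigma\le\mathsf{sTK}*\mathsf{RT}_\Sigma<\mathsf F_\Sigma.$$

**(E)** We have
$$\mathsf{UC}<^a\mathsf{wF}_\Pi\equiv^a\mathsf C<^a\mathsf{TC}\equiv^a\mathsf{sTC}<^a\mathsf{RT}_\Sigma<^a\mathsf F_\Sigma,$$
and $\mathsf{RT}_\Sigma\equiv^a\mathsf K*\mathsf{RT}_\Sigma\equiv^a\mathsf{sTK}*\mathsf{RT}_\Sigma$.

Part (A) contains the result singled out in the abstract of [MV]. Parts (B)–(E) give its summary diagram, Figure 1. The one remaining arrow there, $\mathsf{TC}<\mathsf{sTC}$, involves no Ramsey problem. It records the earlier result that $\mathsf{TC}$ cannot decide well-foundedness [KMP, Cor. 8.6], which we do not need. We do not treat the side results of [MV], such as the comparisons with $\mathsf{ATR}_2$.

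### Previous proofs and what is new

The simplest proof I know of is the original one in [MV]. Marcone and Osso [MO] extended the classification to Borel sets, building on [MV]. They bound the higher-rank analogues of $\mathsf F_\Sigma$ from below by iterated hyperjumps, with the number of iterations depending on the rank, and give no upper bound for them.

We simplify the three substantial parts of the original proof.

1. **Part (A).** The original uses lemmas on unions and products of open sets, together with [KMP, Cor. 8.6]. For $\mathsf C*\mathsf{RT}_\Sigma$ it adds a pseudo-hierarchy argument and a three-oracle construction [MV, 3.2, 3.8, 4.13, 4.24–4.28]. We replace all of this by Theorem 2. After it, each reduction is a count of quantifiers.

2. **Part (B).** The original imports two proofs from reverse mathematics [Si, V.9.4, V.9.6] and the equivalence of $\mathsf{UC}$ with $\mathsf{ATR}$ and with $\boldsymbol\Sigma^1_1$-separation. It then treats $\mathsf{RT}_\Delta$ separately [MV, 4.3–4.6]. We give one cycle of direct reductions.

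3. **The separation $\mathsf{RT}_\Sigma\not\le^a\mathsf{TC}$.** The original develops a calculus of compositions of $\mathsf{TC}$ with iterated limits [MV, 4.20, 5.9–5.13]. We replace it by a single equivalence, (3) below.

Section 5 follows the already short arguments of [MV] and is included for completeness. No result of [MV] is assumed anywhere.

The proof also gives results that are, to my knowledge, new. The problem $\mathsf F_\Sigma$ is equivalent to coanalytic choice on Baire space. It is parallelizable, closed under composition, and strictly above every finite iterate of the hyperjump. Also $\mathsf C\not\le\mathsf{RT}_\Sigma$. These results answer Questions 6.1–6.3 of [MV].

**Sources of ideas.** The domination argument is Solovay's [So]. Coding a real by its initial segments goes back to Dekker and Myhill [DM]. Both devices appear separately in [MV]; our point is to apply both to the same homogeneous set. Related $\boldsymbol\Sigma^1_2$-completeness phenomena are known in descriptive set theory [BKL, Sab]. Lemma 6 streamlines Avigad's ultrafilter argument [Av].

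## 2. Preliminaries

We identify objects with their names in $\mathbb N^{\mathbb N}$. Then $f\le g$ means that there are computable functionals $\Phi,\Psi$ such that, for every instance $p$ of $f$:

- $\Phi(p)$ is an instance of $g$, and
- $\Psi(p,y)\in f(p)$ for all $y\in g(\Phi(p))$.

For $\le_s$, the functional $\Psi$ does not see $p$. For $\le^a$, both functionals may use a fixed finite number of Turing jumps of their arguments, so their graphs are arithmetic. We have $h\le f*g$ exactly when a computable procedure solves $h$ by calling $g$ once and then $f$ once [BP].

A tree is named by its characteristic function. An open set $P$ is named by an enumeration of finite increasing strings that generate it. From this name we can *decide* a generating set $S$: put an increasing string $\sigma$ in $S$ if one of its initial segments is enumerated within $|\sigma|$ steps. A clopen set is named by open names for itself and its complement.

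We use the following standard facts, none of which concerns Ramsey theory. For (F1)–(F3) see [Sac, Mo].

**(F1)** Let $R(p,x)$ be $\Pi^1_1$. From $p$ one can compute a tree $T$ of pairs of strings such that $R(p,x)$ holds iff $T^x=\{\tau:(x{\restriction}|\tau|,\tau)\in T\}$ is well-founded. The $\Sigma^1_2$ relations are closed under $\wedge$, $\vee$, number quantifiers and existential real quantifiers.

**(F2)** Let $(T_{e,p})_e$ list the trees primitive recursive in $p$. The hyperjump $\mathsf{HJ}(p)=\{e:[T_{e,p}]=\emptyset\}$ is $\Pi^1_1(p)$-complete, uniformly in $p$, and is not $\Sigma^1_1(p)$. In particular, $\mathsf{HJ}(q)\le_T\mathsf{HJ}(p)$ if $q$ is arithmetic in $p$. We write $T_e$ for $T_{e,0}$.

**(F3)** The element of a $\Sigma^1_1$ singleton is hyperarithmetic. Some computable tree has exactly one path, and that path is not arithmetic. Some ill-founded computable tree has no hyperarithmetic path.

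**(F4)** Fix an arithmetic relation $R$. Finding $x$ with $R(p,x)$, when there is exactly one such $x$, reduces to $\mathsf{UC}$. (Adjoin the least Skolem functions to $x$; see also [KMP, Thm. 3.11].)

**(F5)** $\mathsf C*\mathsf C\equiv\mathsf C$ and $\mathsf{UC}*\mathsf{UC}\equiv\mathsf{UC}$ [BBP, Thm. 7.3].

Say that $X$ *dominates* $y$ if $y(i)\le X(i)$ for all $i$. For a tree $T$, let
$$T_X=\{\tau\in T:\tau(i)\le X(i)\text{ for all }i<|\tau|\}.$$
Level $k$ of $T_X$ is a finite set computable from $T$ and $X{\restriction}k$.

**Lemma 1** (Solovay). The tree $T_X$ is infinite iff $X$ dominates a path of $T$. Hence, for any $H$, the tree $T$ is well-founded iff $T_X$ is finite for all $X\in[H]^\omega$.

*Proof.* The first claim is König's lemma. The second follows because every function is dominated by some infinite subset of $H$. ∎

## 3. One coding, and part (A)

Call $f$ a *$\Sigma^1_2$ problem* if there is a lightface $\Sigma^1_2$ relation $R$ with $f(p)=\{x:R(p,x)\}$ for every instance $p$. Nothing is required of the set of instances.

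The statements "$H$ lands in $P$" and "$H$ avoids $P$" are $\Pi^1_1$ in $H$ and a name of $P$. So $\mathsf F_\Sigma$ and $\mathsf{RT}_\Sigma$ are $\Sigma^1_2$ problems.

Fix a computable bijection $n\mapsto s_n$ from $\mathbb N$ to $\mathbb N^{<\mathbb N}$ that lists each string after its proper initial segments. Say that $H$ *spells* $x\in\mathbb N^{\mathbb N}$ if $s_n$ is an initial segment of $x$ for all $n\in H$. Every $x$ is spelled by some $H$, and any such $H$ uniformly computes $x$.

**Theorem 2.** Every $\Sigma^1_2$ problem is strongly Weihrauch reducible to $\mathsf F_\Sigma$.

*Proof.* It suffices to find a solution paired with a witness for the outer existential quantifier. So we may assume that $R$ is $\Pi^1_1$.

Given $p$, compute $T$ as in (F1). Let $P$ consist of those $X$ such that, for some $k\ge1$:

1. $s_{X(0)}\sqsubset s_{X(1)}\sqsubset\dots\sqsubset s_{X(k)}$, and
2. no $\tau\in\mathbb N^k$ with $\tau(i)\le X(i)$ for all $i<k$ satisfies $(s_{X(k)}{\restriction}k,\tau)\in T$.

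Condition 1 gives $|s_{X(k)}|\ge k$, so condition 2 makes sense. Both are decidable from $T$ and $X(0),\dots,X(k)$. Thus $P$ is open, with a name computable from $p$. We claim that
$$H\text{ lands in }P\iff H\text{ spells some }x\text{ with }R(p,x).\tag{1}$$

Any two elements of $H$ are the first two elements of some $X\in[H]^\omega$. So if $H$ lands in $P$, condition 1 shows that $H$ spells some $x$.

Now suppose $H$ spells $x$, and let $X\in[H]^\omega$. Condition 1 holds for every $k$, and condition 2 says that level $k$ of $(T^x)_X$ is empty. So $X\in P$ iff $(T^x)_X$ is finite. By Lemma 1, $H$ lands in $P$ iff $T^x$ is well-founded, that is, iff $R(p,x)$. This proves (1).

By (1), $P$ is an instance of $\mathsf F_\Sigma$, and each of its solutions spells a solution for $p$. ∎

**Corollary 3.**

(a) $\mathsf F_\Sigma*\mathsf F_\Sigma\equiv\widehat{\mathsf F_\Sigma}\equiv\mathsf F_\Sigma$.

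(b) For each $n\ge1$, the $n$-th iterate of the hyperjump satisfies $\mathsf{HJ}^n\le\mathsf F_\Sigma$ and $\mathsf F_\Sigma\not\le^a\mathsf{HJ}^n$.

*Proof.* (a) Solving a sequence of instances of $\mathsf F_\Sigma$ is a $\Sigma^1_2$ problem. For a procedure that calls $\mathsf F_\Sigma$ twice, so is finding a pair of valid answers to its two calls. Apply Theorem 2. The reverse reductions are trivial.

(b) The relation $z=\mathsf{HJ}(p)$ says $\forall e\,(e\in z\leftrightarrow[T_{e,p}]=\emptyset)$, which is $\Sigma^1_2$. So $\mathsf{HJ}\le\mathsf F_\Sigma$, and (a) gives $\mathsf{HJ}^n\le\mathsf F_\Sigma$ for all $n$.

If $\mathsf F_\Sigma\le^a\mathsf{HJ}^n$, then $\mathsf{HJ}^{n+1}\le^a\mathsf{HJ}^n$. So $\mathsf{HJ}^{n+1}(0)$ is arithmetic in $\mathsf{HJ}^n(q)$ for some arithmetic $q$. Since $\mathsf{HJ}^n(q)\le_T\mathsf{HJ}^n(0)$, this contradicts (F2). ∎

**Proof of (A).** The hyperjump of a sequence of trees decides which of their nodes extend to paths. It therefore decides which trees are ill-founded and computes a path through each of those. Hence
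$$\mathsf{TC}^*\le\mathsf{sTC}^*\le\widehat{\mathsf{sTC}}\le\mathsf{HJ}<\mathsf F_\Sigma.$$
Both $\mathsf C$ and $\mathsf{RT}_\Sigma$ are $\Sigma^1_2$ problems, so $\mathsf C*\mathsf{RT}_\Sigma\le\mathsf F_\Sigma*\mathsf F_\Sigma\equiv\mathsf F_\Sigma$. ∎

**Remarks.** Corollary 3(a) answers Question 6.3 of [MV], which asks whether $\widehat{\mathsf F_\Sigma}\le\mathsf F_\Sigma$. Theorem 2 has three other immediate consequences.

- $\mathsf F_\Sigma$ is strongly equivalent to choosing an element of a nonempty coanalytic subset of $\mathbb N^{\mathbb N}$.
- $\mathrm{id}\times\mathsf F_\Sigma\le_s\mathsf F_\Sigma$, so every reduction to $\mathsf F_\Sigma$ can be made strong.
- "$H$ lands in $P$" remains $\Pi^1_1$ for coanalytic $P$. So the problems $\mathsf{FindHS}_{\boldsymbol\Sigma^0_k}$ of [MO], for $k\ge1$, are all equivalent to $\mathsf F_\Sigma$.

## 4. Part (B)

We prove $\mathsf{UC}\le\mathsf{wF}_\Delta\le\mathsf{wF}_\Sigma\le\mathsf{RT}_\Delta\le\mathsf{UC}$. The second reduction is trivial.

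**Lemma 4.** $\mathsf{UC}\le\mathsf{wF}_\Delta$.

*Proof.* Let $[T]=\{x\}$. We use the classical algorithm that computes $x$ from a function dominating it, and observe that it halts on every oracle.

Given $n$ and $Y$, search for the least $k>n$ such that all nodes on level $k$ of $T_Y$ have the same initial segment of length $n+1$. Let $\Gamma(n,Y)$ be that segment, or $0^{n+1}$ if the level is empty. The search halts: otherwise infinitely many nodes of $T_Y$ fail to extend $x{\restriction}(n+1)$, and König's lemma gives a second path. If $Y$ dominates $x$, then $\Gamma(n,Y)=x{\restriction}(n+1)$.

Write infinite sets as $n^\frown m^\frown Y$ with $n<m<\min Y$, and put
$$D=\{n^\frown m^\frown Y:\text{ all entries of }\Gamma(n,Y)\text{ are at most }m\}.$$
Since $\Gamma$ always halts, $D$ is clopen, with a name computable from $T$.

Take any $H$ and any $n<m$ in $H$. Choose $Y\subseteq H$ above $m$ that dominates $x$. Then
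$$n^\frown m^\frown Y\in D\iff x(0),\dots,x(n)\le m.$$
Taking $m$ large shows that $H$ does not avoid $D$. So $D$ is an instance of $\mathsf{wF}_\Delta$.

If $H$ lands in $D$, take $n=H(i)\ge i$ and $m=H(i+1)$ to get $x(i)\le H(i+1)$. Thus $H\setminus\{H(0)\}$ dominates $x$, and $\Gamma$ computes $x$ from it. ∎

For an open set $P$ with decidable generating set $S$, let
$$A(P)=\{\sigma\text{ increasing}:\text{ no subset of }\sigma\text{ belongs to }S\}.$$
This tree, used in [Av], is computable from the name of $P$. A set avoids $P$ iff none of its finite subsets is in $S$. So the paths of $A(P)$ are exactly the sets avoiding $P$.

**Lemma 5.** $\mathsf{wF}_\Sigma\le\mathsf{RT}_\Delta$.

*Proof.* We use the standard device of passing to minimal members of $S$. If no set avoids $P$, every $X$ has a shortest initial segment $\sigma_X\notin A(P)$. So $D=\{X:\sigma_X\in S\}$ is a clopen subset of $P$, and we can compute a name for it.

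Given $H$, choose an inclusion-minimal $\sigma\subseteq H$ belonging to $S$. Choose $X\in[H]^\omega$ beginning with $\sigma$. Minimality gives $\sigma_X=\sigma$, so $X\in D$. Thus no set avoids $D$. Every homogeneous set for $D$ therefore lands in $D$, and hence in $P$. ∎

**Lemma 6.** $\mathsf{RT}_\Delta\le\mathsf{UC}$.

*Proof.* All strings in this proof are increasing. Let $S_1$ and $S_0$ be decidable generating sets for the clopen set $D$ and its complement. The strings with no initial segment in $S_0\cup S_1$ form a well-founded tree $T$. For $\sigma\notin T$, let $c(\sigma)$ be the unique $i$ such that $\sigma$ has an initial segment in $S_i$.

We extend $c$ to $T$ by recursion along the Kleene–Brouwer order $\prec$. This is a well-order of $T$ in which each node comes after its proper extensions. For $\sigma\in T$, with $\max\emptyset=-1$, write
$$B^i_\sigma=\{n>\max\sigma:c(\sigma^\frown n)=i\},\qquad B_\sigma=B_\sigma^{c(\sigma)}.$$
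Call a family of subsets of $\mathbb N$ *centred* if all its finite intersections are infinite. Define $c(\sigma)\in\{0,1\}$ by
$$c(\sigma)=1\iff\{B_\tau:\tau\prec\sigma\}\cup\{B^1_\sigma\}\text{ is centred}.\tag{2}$$

Since $B^0_\sigma\cup B^1_\sigma$ is cofinite, any centred family stays centred on adding at least one of these two sets. By induction, $\{B_\sigma:\sigma\in T\}$ is centred.

The function $c$ is uniquely determined by its values off $T$ and by the arithmetic condition (2). So $\mathsf{UC}$ finds it, by (F4).

From $c$, compute $H$ as follows. Let $H(k)$ be the least number above all earlier ones that lies in $B_\sigma$ for every $\sigma\in T$ with $\sigma\subseteq\{H(0),\dots,H(k-1)\}$. It exists because the family is centred.

Then $c(\sigma^\frown n)=c(\sigma)$ whenever $\sigma\in T$ and $\sigma^\frown n\subseteq H$. So for every $X\in[H]^\omega$, the first initial segment of $X$ outside $T$ has colour $c(\emptyset)$. That colour determines whether $X\in D$. Hence $H$ is homogeneous. ∎

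## 5. Part (C) and the reductions in (D)

The tree $A(P)$ gives $\mathsf F_\Pi\le_s\mathsf C$, and complementation gives $\mathsf F_\Delta\le_s\mathsf F_\Pi$. A set lands in the clopen set
$$\{X:s_{X(0)}\sqsubset s_{X(1)}\text{ and }s_{X(1)}\in T\}$$
iff it spells a path of $T$. So $\mathsf C\le_s\mathsf F_\Delta$, and these three problems are strongly equivalent.

Complementation also gives $\mathsf{wF}_\Delta\le\mathsf{wF}_\Pi$, so $\mathsf{UC}\le\mathsf{wF}_\Pi$. The problem $\mathsf{wF}_\Pi$ is a restriction of both $\mathsf F_\Pi$ and $\mathsf{RT}_\Sigma$, so it reduces to $\mathsf C$ and to $\mathsf{RT}_\Sigma$. By (F5), $\mathsf K*\mathsf{wF}_\Pi\le\mathsf C$.

Next, from a tree $T$ compute Solovay's open set
$$W(T)=\{X:T_X\text{ is finite}\}.$$
Lemma 1 gives two cases.

- If $T$ is well-founded, then $W(T)=[\mathbb N]^\omega$.
- If $T$ is ill-founded, no set lands in $W(T)$, and every homogeneous set dominates a path of $T$.

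Let $H$ be homogeneous for $W(T)$. Counting the ones in consecutive blocks of lengths $H(0),H(1),\dots$ maps $2^{\mathbb N}$ onto the functions dominated by $H$. Pulling $[T]$ back along this map gives a binary tree $B$, computable from $T$ and $H$. It has a path iff $T$ does, and its paths map to paths of $T$. This proves
$$\mathsf C\le\mathsf K*\mathsf{wF}_\Pi\qquad\text{and}\qquad\mathsf{sTC}\le\mathsf{sTK}*\mathsf{RT}_\Sigma,$$
and completes (C).

To get $\mathsf{TC}\le\mathsf K*\mathsf{RT}_\Sigma$, assume that $B$ contains the root. If some level of $B$ turns out to be empty, add all extensions of the nodes on its last nonempty level. This computably produces an instance of $\mathsf K$, and it leaves an infinite $B$ unchanged.

The reductions $\mathsf C\le\mathsf{TC}$ and $\mathsf{RT}_\Sigma\le\mathsf K*\mathsf{RT}_\Sigma\le\mathsf{sTK}*\mathsf{RT}_\Sigma$ are trivial. Finally, $\mathsf{sTK}$ is a $\Sigma^1_2$ problem, so $\mathsf{sTK}*\mathsf{RT}_\Sigma\le\mathsf F_\Sigma$ by Theorem 2 and Corollary 3(a).

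Each inequality claimed to be strict in (D) joins two different arithmetic classes of (E). So it remains only to prove (E).

## 6. Part (E)

One Turing jump decides whether a binary tree has a path, and computes the leftmost path if so. Hence $g\equiv^a\mathsf K*g\equiv^a\mathsf{sTK}*g$ for every $g$. One jump also checks whether an answer from $\mathsf{TC}$ is a path, so $\mathsf{TC}\equiv^a\mathsf{sTC}$.

Together with Section 5, this gives all the reductions and equivalences in (E). Four separations remain.

**$\mathsf C\not\le^a\mathsf{UC}$.** The unique path of an arithmetic tree is hyperarithmetic. So a reduction would give every ill-founded computable tree a hyperarithmetic path, contrary to (F3).

**$\mathsf{sTC}\not\le^a\mathsf C$.** Suppose $\Phi,\Psi$ were a reduction. Then $T_e$ is well-founded iff there is $y\in[\Phi(T_e)]$ such that $\Psi(T_e,y)$ reports "no path". This condition is $\Sigma^1_1$, contrary to (F2).

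**$\mathsf{RT}_\Sigma\not\le^a\mathsf{TC}$.** Apply Lemma 4 to a computable tree whose unique path is not arithmetic. We get a computable clopen set $Q$ whose homogeneous sets all land in $Q$ and are all non-arithmetic. As in [MV, 4.20], consider the open sets $P_e=W(T_e)\cap Q$. They have uniformly computable names $p_e$.

Suppose $\Phi,\Psi$ were a reduction. We claim that
$$T_e\text{ is well-founded}\iff\exists y\,\bigl(y\in[\Phi(p_e)]\ \wedge\ \Psi(p_e,y)\in P_e\bigr).\tag{3}$$

If $T_e$ is well-founded, then $P_e=Q$. The tree $\Phi(p_e)$ must have a path $y$. Otherwise the zero sequence would be a valid answer from $\mathsf{TC}$, and $\Psi$ would turn it into an arithmetic homogeneous set for $Q$. Now $\Psi(p_e,y)$ is homogeneous for $Q$, so it belongs to $Q=P_e$.

Conversely, let $y$ be as on the right of (3). Then $\Psi(p_e,y)$ is homogeneous for $P_e$ and belongs to $P_e$. So it lands in $P_e\subseteq W(T_e)$, and $T_e$ is well-founded by Lemma 1.

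The right side of (3) is $\Sigma^1_1$, contrary to (F2).

**$\mathsf F_\Sigma\not\le^a\mathsf{RT}_\Sigma$.** By Corollary 3(b), it suffices to show $\mathsf{RT}_\Sigma\le\mathsf{HJ}$ (compare [MO]). Let $p$ name $P$. The hyperjump $\mathsf{HJ}(p)$ decides whether $A(P)$ has a path, and computes one if it does. Such a path avoids $P$.

If there is no path, $P$ is an instance of $\mathsf{wF}_\Sigma$. By (B), $p$ then uniformly computes a tree whose unique path, together with $p$, yields a solution. The hyperjump $\mathsf{HJ}(p)$ computes that path.

This completes the proof of the Main Theorem. ∎

## 7. The other two questions

Questions 6.1 and 6.2 of [MV] ask whether $\mathsf{wF}_\Pi\equiv\mathsf C$ and whether $\mathsf C\le\mathsf{RT}_\Sigma$. Both answers are negative. As in the encodability arguments of [So, MO], we use the fact that every infinite set contains a solution.

**Proposition 7.** If $f$ has answers in $\{0,1\}$ and $f\le\mathsf{RT}_\Sigma$, then $f\le\mathsf{UC}$. Consequently $\mathsf C\not\le\mathsf{RT}_\Sigma$ and $\mathsf{wF}_\Pi<\mathsf C$.

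*Proof.* Let $\Phi,\Psi$ be a reduction and let $p$ be an instance of $f$. Let $U_i$ be the set of $X$ for which the computation $\Psi(p,X)$ outputs $i$. The sets $U_0,U_1$ are disjoint and open, with names computable from $p$.

Every infinite set has a subset homogeneous for $\Phi(p)$, and that subset lies in $U_0\cup U_1$. So no set avoids $U_0\cup U_1$, and $\mathsf{wF}_\Sigma$ finds an $H$ landing in it.

On $[H]^\omega$, which we identify with $[\mathbb N]^\omega$ by enumerating $H$, the two open sets are complementary. So $\mathsf{RT}_\Delta$ finds $H'\subseteq H$ landing in one $U_i$, and running $\Psi(p,H')$ reveals $i$. Since $H'$ also has a subset homogeneous for $\Phi(p)$, we have $i\in f(p)$. Thus $f\le\mathsf{RT}_\Delta*\mathsf{wF}_\Sigma\le\mathsf{UC}$, by (B) and (F5).

Now let $f$ be the following problem: given two trees, at least one of them ill-founded, select an ill-founded one. Joining the trees under a new root shows that $f\le\mathsf C$.

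It is classical that there are disjoint $\Pi^1_1$ sets $A_0,A_1\subseteq\mathbb N$ that no hyperarithmetic set separates [Mo, §4B]. Take uniformly computable trees $V_{n,i}$ that are ill-founded iff $n\notin A_i$. A reduction $f\le\mathsf{UC}$, applied to the pairs $(V_{n,0},V_{n,1})$, would give a total function $j$ with $\Sigma^1_1$ graph such that $n\notin A_{j(n)}$ for all $n$. Then $\{n:j(n)=1\}$ would be a hyperarithmetic separating set.

So $f\not\le\mathsf{UC}$, and therefore $\mathsf C\not\le\mathsf{RT}_\Sigma$. Since $\mathsf{wF}_\Pi$ reduces to both $\mathsf{RT}_\Sigma$ and $\mathsf C$, we get $\mathsf{wF}_\Pi<\mathsf C$. ∎
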